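# Anything Goes in Markov-Perfect Oligopoly

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines what the equilibrium set of a dynamic entry and exit game can look like and how hard it is to compute. Abbring, Campbell, and Yang (2026) show that a duopoly with public shocks and no technology regress has an essentially unique natural Markov-perfect equilibrium, which contraction mappings compute. I show that admitting a third firm, technology regress, or private cost shocks leads to the opposite extreme. In each case, fix any discount factor and any strictly monotone profit function, such as Cournot's. Then every nonempty compact subset of a unit cube is exactly the set of equilibrium entry probabilities, in designated states, for some Markov process of demand and costs. The equilibria can also reproduce, one for one, the Nash equilibria of any finite game. Computing an approximate equilibrium is PPAD-complete, and bounding a counterfactual over all equilibria is NP-hard.

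## 1 Introduction

This paper studies the set of symmetric Markov-perfect equilibria of the simplest dynamic oligopoly games. Firms pay sunk costs to enter and continuation costs to stay. Their technologies evolve by chance, and an exogenous Markov chain drives demand and costs.

Two versions of this game are known to be tractable when all shocks are public. With identical firms, the equilibrium is essentially unique (Abbring, Campbell, Tilly, and Yang, 2018). With heterogeneous firms whose technologies never regress, Abbring, Campbell, and Yang (2026, henceforth ACY) reach the same conclusion for duopoly. They restrict attention to *natural* equilibria, in which no firm outlasts a rival with a better technology. Their Fake Backward Induction computes this equilibrium from finitely many contraction mappings. They leave open whether the approach extends to three or more heterogeneous firms. They also note how little is known about the equilibrium set of the encompassing Ericson and Pakes (1995) framework.

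I address both questions. Make any one of three changes to ACY's game: admit a third firm, let technology regress, or let firms observe their cost shocks privately. Hold the discount factor, the technology process, and the profit function fixed, and vary only the exogenous process for market size and costs. Then the following hold.

1. The equilibrium entry probabilities in designated states can range over any prescribed nonempty compact subset of a unit cube. They can also reproduce the Nash equilibria of any finite game.
2. Finding any approximate equilibrium is PPAD-complete, even at constant accuracy. No extension of Fake Backward Induction can therefore run in polynomial time unless Nash equilibria of arbitrary bimatrix games can be computed in polynomial time.
3. Testing uniqueness, counting equilibria, and bounding counterfactuals are coNP-hard, #P-hard, and NP-hard, respectively.

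The proofs rest on one mechanism. Suppose that an entrant can outlast the incumbent it joins. Its entry then depends on whether it will be joined in turn, which depends on whether that later entrant will be joined, and so on. I call such a chain a *relay*. Each decision in it discourages the previous one, and the exogenous Markov chain can wire these decisions into an arbitrary network. Regress and private costs let an entrant outlast an incumbent by luck. With three firms and neither of these, it does so because weakness can pay. A weak monopolist attracts one rival, whose presence later keeps two others out. This builds on ACY's observation that one strong rival can benefit an incumbent by deterring two weak ones. It is a version of Fudenberg and Tirole's (1984) "puppy dog" effect.

Earlier work on these games either secures uniqueness under special conditions (Abbring and Campbell, 2010; Blevins and Jeong, 2026) or computes examples of multiplicity (Besanko, Doraszelski, Kryukov, and Satterthwaite, 2010; Iskhakov, Rust, and Schjerning, 2016). My first result is the counterpart of Mas-Colell's (1977) theorem that any nonempty compact set of positive prices is the equilibrium set of an exchange economy. Datta (2003) and Vigeral and Viossat (2016) prove universality theorems for finite games. Dana and Montrucchio (1986) rationalize arbitrary smooth reaction functions in a dynamic duopoly by choosing its payoffs and a small discount factor. Here both the per-customer profit function and the discount factor are given.

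Stationary equilibria of general stochastic games are known to be PPAD-hard to compute (Daskalakis, Golowich, and Zhang, 2023; Jin, Muthukumar, and Sidford, 2023; Hansen and Nie, 2025). Those reductions choose rewards and action-dependent transitions freely, so they do not apply to symmetric firms that only enter and exit. I borrow the method of simulating circuits with games from Daskalakis, Goldberg, and Papadimitriou (2009), and the source of hardness from Deligkas, Fearnley, Hollender, and Melissourgos (2024). Gilboa and Zemel (1989) prove hardness of uniqueness and related questions for bimatrix games.

Section 2 presents the game. Section 3 constructs relays and finds all of their equilibria. Section 4 characterizes the possible equilibrium sets, and Section 5 derives the consequences for computation and counterfactual analysis. Section 6 concludes. The Appendix contains the remaining proofs of the lemmas.

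## 2 The Oligopoly Game

The game follows ACY's, with room for $N\ge2$ firms. Each active firm has a technology type $k\in\{1,\dots,K\}$. Its *position* is $(k,X)$, where $X$ is the multiset of its rivals' types. A persistent state $c$ follows a finite Markov chain. Shocks $Z$ are uniform on $(0,1)$ and independent of each other and of everything else. Each period has four stages.

1. The state moves. The surviving firms' types move independently, with transition matrix $\Pi$.
2. A firm in position $(k,X)$ earns $s(c)\pi(k,X)$, where $s(c)\ge0$ is the market's size.
3. Potential entrants decide one after another, until one declines or $N$ firms are active. An entrant pays $\varphi(c,Z)>0$ and gets type 1. A firm that declines receives zero and has no second chance.
4. All active firms, including entrants, simultaneously choose between permanent exit, which pays zero, and survival, which costs $\kappa(c,Z)\ge0$.

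Firms discount with $\beta\in(0,1)$. Shocks are *public* if one draw, seen by everyone at the start of the period, determines all costs in that period. They are *private* if each firm gets a fresh draw just before each of its decisions and nobody else sees it.

An *environment* consists of $N$, $K$, $\Pi$, $\beta$, $\pi$, and the choice between public and private shocks. A *market* consists of the chain for $c$ and the functions $s$, $\varphi$, and $\kappa$. I require costs to be bounded, and $\kappa(c,Z)$ and $\kappa(c,Z)+\varphi(c,Z)$ to have no atoms. Every theorem below fixes an arbitrary environment that satisfies three assumptions.

**Assumption 1 (Monotone Profits).** The function $\pi$ is positive and strictly increasing in $k$. It strictly decreases when a rival is added or a rival's type rises.

**Assumption 2 (Monotone Technology).** Row $k+1$ of $\Pi$ first-order stochastically dominates row $k$, for every $k<K$.

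**Assumption 3 (Departure from the Tractable Games).** One of the following holds.

- *Oligopoly case:* $N\ge3$, $K\ge2$, shocks are public, $\Pi$ is upper triangular, $\Pi_{11}>0$, and $\Pi_{kk}<1$ for all $k<K$.
- *Regress case:* $N\ge2$, $K=2$, shocks are public, and $0<\Pi_{12}<\Pi_{22}<1$.
- *Private case:* $N\ge2$, $K=1$, and shocks are private.

Linear Cournot competition satisfies Assumption 1 if marginal costs are constant, strictly decreasing in $k$, and close enough for all firms to produce. The oligopoly case keeps all of ACY's assumptions except $N=2$, and it covers the technology ladder in their application. The regress case with $N=2$ drops only their no-regress assumption. Private shocks are standard in empirical work (Aguirregabiria and Mira, 2007; Pakes, Ostrovsky, and Berry, 2007). With public shocks, two types, and $0<\Pi_{12}<\Pi_{22}$, Assumption 3 covers *every* pair $(N,\Pi)$ that ACY's uniqueness theorem does not.

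A Markov strategy consists of an entry probability $a_E(X,c,z)$ and a survival probability $a_S(k,X,c,z)$, where $X$ lists the other firms active at that node.

**Definition 1.** An *equilibrium* is a Markov strategy from which no firm gains by deviating once, at any node, when all firms follow it. Equilibria that agree for almost every $z$, at all values of their other arguments, count as one.

Payoffs are bounded and discounted, so these are the symmetric Markov-perfect equilibria. The *entry probability in state $c$* is
$$e(c)=\mathbb E\,a_E(\{1\},c,Z),$$
the probability that a lone type 1 firm is joined by an entrant. I write $v_S(k,X,c)$ for a firm's value just after the survival stage. I write $V(k,X,c)$ for its value just after profits accrue, averaged over the period's shocks.

## 3 A Relay of Entry Decisions

For a function $B$ of positions, let $\Pi B(k,X)$ be its expectation after the types of the firm and its rivals move once. Put $q=\Pi\pi$. In the two public cases, every other row of $\Pi$ dominates row 1 and differs from it. Hence, in all three cases,
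$$q(1,\emptyset)>q(1,\{1\})>q(1,X)\qquad\text{for every nonempty }X\ne\{1\}.\tag{1}$$
Let $\underline\pi$ and $\bar\pi$ be the smallest and largest values of $\pi$.

### 3.1 Episodes

A cost is *prohibitive* if it equals $1+z+\bar\pi\max_c s(c)/(1-\beta)$, with the maximum taken over the finished market. It exceeds every possible value by at least one. In a *closing state*, both costs are prohibitive, so firms collect their profits and leave.

An *episode* is a finite set of states, with a starting distribution, that reaches a closing state within a bounded number of periods. It is *strict* if, working backward, every entry decision is strictly optimal and every survival decision is strictly dominant, by margins that are uniform in $z$. Play in a strict episode is the same in every equilibrium of every market that contains it. Its *value* $B(k,X)$ is the post-survival value of position $(k,X)$ when the episode starts next period. Multiplying its sizes and nonprohibitive costs by $t>0$ multiplies $B$ by $t$.

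Put $k^*=1$ in the oligopoly case and $k^*=2$ in the regress case.

**Lemma 1 (A Favored Survivor).** *In both public cases, there is a strict episode whose value satisfies $B(k^*,\emptyset)>B(k,X)$ for every other position $(k,X)$.*

In the oligopoly case, this says that the weakest monopolist can be the most valuable of all firms. It is the only place where the third firm is needed.

### 3.2 The Relay's Specification

In the public cases, let $p=\Pi_{1k^*}\in(0,1)$ and
$$\sigma=p(1-p),\qquad \lambda=\beta^2(\Pi^2)_{k^*k^*},\qquad \mu=\beta^2\Pi_{k^*1}\,p^2,\qquad \Delta=\beta^2\Pi_{k^*1}\big[q(1,\emptyset)-q(1,\{1\})\big].$$
In the private case, let
$$\sigma=1,\qquad\lambda=\beta^2/2,\qquad\mu=0,\qquad\Delta=\beta^22^{-N}\big[q(1,\emptyset)-q(1,\{1\})\big].$$
In every case, $\Delta>0$, $0<\sigma\le1$, and $0\le\mu\le\lambda\le1$.

Fix $\omega>0$ so that $64\omega\le\Delta$ and each gap in (1) is at least $3\omega$. Fix $\eta>0$ below both $\beta\underline\pi$ and $\omega\underline\pi/(4\bar\pi)$, so that $\eta<\omega/4$. Put
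$$I=[\omega/4,\omega],\qquad\theta=\frac{\omega}{2(\bar\pi+\omega)}<\frac12 .$$
In the public cases, scale Lemma 1's episode so that $B(k^*,\emptyset)-B(k,X)\ge4\omega$ for every other position. All of these choices depend only on the environment.

A *relay* with $n$ links has three sets of parameters:

- numbers $w_i\in[\omega/4,\omega/2]$;
- a nonnegative $n\times n$ matrix $P$ with row sums at most $\theta$; and
- continuous distribution functions $H_i$ supported in $[0,2\omega]$, with quantile functions $H_i^{-1}$.

Each link has two states. In the public cases they are as follows.

- The *gate* $g_i$ has size 0 and is followed by $h_i$. Its costs satisfy
$$\kappa(g_i,z)=\eta z,\qquad \kappa(g_i,z)+\varphi(g_i,z)=\beta\big[q(1,\{1\})+\sigma H_i^{-1}(z)\big].$$
- The *handover* $h_i$ has size 1, a prohibitive entry cost, and
$$\kappa(h_i,z)=\tfrac12B(k^*,\emptyset)-w_i+\eta\big(z-\tfrac12\big)>0 .$$
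It is followed by the episode with probability $1/2$, by $g_j$ with probability $P_{ij}$, and otherwise by a closing state of size 0.

Every closing state is followed by a uniformly drawn gate. The Appendix specifies the costs and handovers for the private case.

**Lemma 2 (Equilibria of a Relay).** *There is a constant $\alpha$, independent of $(n,w,P,H)$, such that the relay's equilibria correspond one to one to the solutions $W\in I^n$ of*
$$W_i=w_i+\sum_jP_{ij}\big[\alpha+\lambda W_j-(\Delta+\mu W_j)\,e_j\big],\qquad e_j=H_j(W_j).\tag{2}$$
*In the corresponding equilibrium, $e(g_j)=e_j$.*

I prove this here for the public cases, in four steps that start from an arbitrary equilibrium.

**Step 1: Bounds on values.** At a handover, $v_S(k,X,h_i)=B(k,X)/2+D_i(k,X)$, where
$$D_i=\beta\sum_jP_{ij}\,\Pi V(\cdot,\cdot,g_j)\ge0 .$$
Surviving into position $(k,X)$ therefore pays
$$w_i+D_i(k,X)-\eta\big(z-\tfrac12\big)-\tfrac12\big[B(k^*,\emptyset)-B(k,X)\big].\tag{3}$$
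Let $\bar V$ be the largest value of $V$ at any gate. Then (3) is at most $\omega/2+\theta\bar V-\eta(z-\frac12)$, which is positive. So $V\le\omega/2+\theta\bar V$ at every handover, and
$$\bar V\le\bar\pi+\omega/2+\theta\bar V .$$
By the choice of $\theta$, this gives $\bar V\le\bar\pi+\omega$ and $0\le D_i\le\omega/2$. Define
$$W_i=w_i+D_i(k^*,\emptyset)\in I .$$

**Step 2: Survival at a handover.** Payoff (3) exceeds $\omega/8$ in position $(k^*,\emptyset)$. It is below $-\omega/2$ in every other position. Exit is therefore strictly dominant for all types other than $k^*$. If exactly one firm has type $k^*$, it survives and receives $W_i-\eta(z-\frac12)$.

Suppose instead that $m\ge2$ firms have type $k^*$ and that each survives with probability $a$. Survival then pays
$$\sum_{r=0}^{m-1}\binom{m-1}{r}a^r(1-a)^{m-1-r}d_r,$$
where $d_r$ is (3) with $r$ surviving rivals of type $k^*$. Because $d_0>0>d_r$ for $r\ge1$, this is positive at $a=0$ and negative at $a=1$. After division by $(1-a)^{m-1}$, it is strictly decreasing. So exactly one $a$ forms an equilibrium, it is interior, and each firm receives zero. Thus
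$$V(k,X,h_i)=W_i\,\mathbf 1\{k=k^*,\ k^*\notin X\}.\tag{4}$$

**Step 3: Entry at a gate.** Let $\rho(k,X)$ be the probability that a survivor in position $(k,X)$ is the only type $k^*$ firm next period. By (4),
$$v_S(k,X,g_j)=\beta\big[q(k,X)+\rho(k,X)W_j\big].\tag{5}$$
This is at least $\beta\underline\pi>\eta$, so survival is strictly dominant.

An entrant that ends up with nonempty rivals $X\ne\{1\}$ receives at most $\beta[q(1,X)+\omega-q(1,\{1\})]\le-2\beta\omega$. So nobody enters a nonempty market unless it holds a lone type 1 firm. In that market, $\rho(1,\{1\})=\sigma$, and entry pays
$$\beta\sigma\big[W_j-H_j^{-1}(z)\big].\tag{6}$$
Indifference has probability zero, and $e(g_j)=H_j(W_j)$.

The first entrant into an empty market receives (6) if a second one follows, and at least $\beta\omega$ otherwise. So it enters almost surely.

**Step 4: Closing the relay.** We have $\rho(k,\emptyset)=\Pi_{kk^*}$ and $\rho(1,\emptyset)-\rho(1,\{1\})=p^2$. Step 3 therefore gives
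$$V(k,\emptyset,g_j)=\beta\big[q(k,\emptyset)+\Pi_{kk^*}W_j\big]-\frac\eta2-\mathbf 1\{k=1\}\,e_j\,\beta\big[q(1,\emptyset)-q(1,\{1\})+p^2W_j\big].$$
Substituting this into the definition of $W_i$ yields (2), with $\alpha=\beta^2\,\Pi q(k^*,\emptyset)-\beta\eta/2$.

**The correspondence.** The vector $W$ determines all rules and values at gates, up to null sets. These determine $D$, and hence all rules at handovers. So distinct equilibria give distinct solutions of (2).

Conversely, take a solution $W\in I^n$. Define the rules and values at gates as in Step 3, with ties broken against entry. These values lie in $[0,\bar\pi+\omega]$, so the implied $D_i$ lie in $[0,\omega/2]$. Equation (2) says that $w_i+D_i(k^*,\emptyset)=W_i$. Step 2 then supplies optimal rules at handovers, and these generate (4). The constructed values solve the constructed strategy's Bellman equations, which have only one bounded solution. They are therefore its true values, and no one-shot deviation pays. ∎

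The factor $\Pi_{k^*1}$ in $\Delta$ shows why ACY's duopoly admits no such relay. There, the survivor of a shakeout is the better firm, and it never falls back to an entrant's type.

Their refinement does not help here. In the regress case, *every* equilibrium of a relay is natural. In the oligopoly case, *none* is, because strict dominance drives out the better firms at handovers. An earlier working paper (Abbring, Campbell, and Yang, 2010) announced an algorithm that always finds a natural equilibrium with more than two firms. ACY do not retain that claim, and it cannot hold for the present game.

## 4 The Equilibrium Set

Write $\langle t\rangle=\min\{1,\max\{0,t\}\}$. A *network* is a system of equations
$$y_i=G_i\Big(b_i+\sum_jM_{ij}y_j\Big),\qquad i=1,\dots,d,$$
in $y\in[0,1]^d$. The $b_i$ and $M_{ij}$ are arbitrary real numbers, and each $G_i:\mathbb R\to[0,1]$ is continuous and nondecreasing.

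**Theorem 1 (Embedding).** *For every network, there is a market with states $c_1,\dots,c_d$ such that $(e(c_1),\dots,e(c_d))$ maps the market's equilibria one to one onto the network's solutions.*

*Proof.* First make all interactions negative. For each $i$, add the equations $y_{i'}=\langle1-y_i\rangle$ and $y_{i''}=\langle1-y_{i'}\rangle$. Replace each term $M_{ij}y_j$ that has $M_{ij}>0$ by $M_{ij}-M_{ij}y_{j'}$. After renaming the constants, the enlarged system reads
$$y=G(b-Ay),\qquad A\ge0 .$$
Its solutions correspond one to one to the original solutions, with $y_{i''}=y_i$. The columns of $A$ indexed by the $i''$ are zero.

Now build a relay with one link for each of these $3d$ equations. Let $w^*=3\omega/8$. For small $\tau>0$, put
$$P=\frac{2\tau}{\Delta}A,\qquad w_i=w^*+\tau b_i-\alpha\sum_jP_{ij}.$$
Take $\tau$ small enough that these parameters are admissible and that $w^*+\tau(b-Ay)_i\in I$ for all $i$ and all $y\in[0,1]^{3d}$. For $W\in I$, write $u=(W-w^*)/\tau$ and define
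$$H_j(W)=\begin{cases}G_j(u)&\text{if $j$ is one of the }i'',\\[1ex] \dfrac{\lambda W+\frac\Delta2G_j(u)}{\Delta+\mu W}&\text{otherwise.}\end{cases}$$
The fraction lies in $[0,1]$ because $\lambda\omega\le\Delta/2$. It increases with $G_j$. With $G_j$ held fixed, its derivative in $W$ has the sign of $\lambda-\mu G_j/2\ge0$. So each $H_j$ is continuous and nondecreasing on $I$. Extend it linearly to $H_j(0)=0$ and $H_j(2\omega)=1$.

For every nonzero column $j$ of $A$, the bracket in (2) now equals $\alpha-\frac\Delta2G_j(u_j)$. Hence (2) reads
$$u=b-A\,G(u).$$
The maps $y=G(u)$ and $u=b-Ay$ are mutually inverse bijections between the solutions of this equation and those of the enlarged system. By the choice of $\tau$, every solution has $W\in I^{3d}$. Lemma 2 now gives the result with $c_i=g_{i''}$, because $e(g_{i''})=y_{i''}=y_i$. ∎

The designated states matter for observed outcomes. Each is reached infinitely often with an empty market, and $e(c_i)$ is then the probability that a first entrant is followed by a second.

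Call a function *programmable* if it is built from finitely many affine combinations and continuous nondecreasing functions of one variable. The positive part $t^+$ is programmable, and so are maxima and minima. So is $t^2=(t^+)^2+((-t)^+)^2$, and hence every polynomial. So is any 1-Lipschitz function $\ell$ of one variable, because $\ell(t)=(\ell(t)+t)-t$.

**Lemma 3 (Programs as Networks).** *Let $F:[0,1]^m\to[0,1]^m$ and $\Gamma:[0,1]^m\to[0,1]^d$ be programmable. There is a network whose solutions correspond one to one to the fixed points $u$ of $F$ and have $u$ and $\Gamma(u)$ among their coordinates.*

**Theorem 2 (Anything Goes).**

1. *For every nonempty compact set $E\subset[0,1]^d$, there is a market with states $c_1,\dots,c_d$ such that the set of vectors $(e(c_1),\dots,e(c_d))$ arising in equilibrium is exactly $E$.*
2. *For every finite normal-form game, there is a market with one designated state for each player's pure strategy such that the entry probabilities in these states map its equilibria one to one onto the game's mixed Nash equilibria.*

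*Proof.* For a programmable $f\ge0$ and a point $u^*$ of the cube, define
$$F_i(u)=\min\big\{u_i+f(u),\ \max\{u_i-f(u),\,u_i^*\}\big\}.\tag{7}$$
This moves each coordinate toward $u_i^*$ by at most $f(u)$. It therefore maps the cube into itself, and its fixed points are $u^*$ and the zeros of $f$.

*Part 1.* I use the classical device of interleaving digits. Let $\mathbb D$ be the middle-thirds Cantor set. For $x=\sum_{r\ge1}2a_r3^{-r}\in\mathbb D$, with $a_r\in\{0,1\}$, put
$$\gamma(x)=\sum_ra_r2^{-r},\qquad\psi(x)=\sum_ra_r3^{-dr}.$$
Both functions are continuous and nondecreasing on $\mathbb D$. Extend them linearly across its gaps and by constants outside $[0,1]$. For $u\in[0,1]^d$, let
$$\Gamma(u)=(\gamma(u_1),\dots,\gamma(u_d)),\qquad t(u)=\sum_{i=1}^d3^{i-1}\psi(u_i).$$
On $\mathbb D^d$, the number $t(u)$ has a ternary expansion in the digits 0 and 1 that interleaves the digit sequences of $u_1,\dots,u_d$. So $t$ is one to one there.

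The set $S=\mathbb D^d\cap\Gamma^{-1}(E)$ is compact. Because $\gamma(\mathbb D)=[0,1]$, it satisfies $\Gamma(S)=E$. The function
$$f(u)=\operatorname{dist}\big(t(u),t(S)\big)+\sum_i\operatorname{dist}(u_i,\mathbb D)$$
is programmable and vanishes exactly on $S$. With $u^*\in S$, the fixed points of (7) form $S$. Apply Lemma 3 and Theorem 1, and designate the states that carry $\Gamma(u)$.

*Part 2.* Let $u_{ia}\in[0,1]$ be the weight of player $i$'s pure strategy $a$. Let $U_{ia}(u)$ be its payoff, which is a polynomial in the other players' weights. Put
$$r_{ia}=U_{ia}-\max_{a'}U_{ia'}\le0,\qquad t_i=1-\sum_au_{ia},\qquad F_{ia}(u)=\langle u_{ia}+r_{ia}+t_i\rangle .$$
Every Nash equilibrium is a fixed point of $F$. Conversely, consider a fixed point. If $t_i>0$, a strategy with $r_{ia}=0$ must have weight one, which contradicts $t_i>0$. If $t_i<0$, all of player $i$'s weights must be zero, which contradicts $t_i<0$. So $t_i=0$, and only strategies with $r_{ia}=0$ have positive weight. The fixed point is thus a Nash equilibrium. Apply Lemma 3 and Theorem 1. ∎

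Part 1 uses entry cost distributions that are atomless but have singular components. The next section shows that intractability does not depend on such distributions.

## 5 The Complexity of Computation and Counterfactual Analysis

Suppose now that $\Pi$, $\beta$, and $\pi$ are rational. All constants in Section 3 can then be taken rational. An *$\varepsilon$-equilibrium* is a Markov strategy from which no one-shot deviation, at any node, gains more than $\varepsilon$ in expectation. An algorithm reports it as a collection of rational step functions of $z$. A state's *label* is its triple $(s,\varphi,\kappa)$.

I use two published results.

First, Deligkas et al. (2024, Theorem 2.1) prove that the following problem, Pure-Circuit, is PPAD-complete. One is given a finite set of nodes, each the output of exactly one NOR or PURIFY constraint. One must assign values in $\{0,1,\bot\}$ to the nodes subject to two rules.

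- A NOR constraint has two inputs and one output. The output is 1 if both inputs are 0, and it is 0 if either input is 1.
- A PURIFY constraint has one input and two outputs. At least one output lies in $\{0,1\}$, and both equal the input if the input lies in $\{0,1\}$.

Second, for self-maps of a cube that are computable in polynomial time and have a bounded Lipschitz constant, finding a point that moves by at most a given $\delta$ is in PPAD (Etessami and Yannakakis, 2010, Proposition 2.2).

**Theorem 3 (Equilibrium Computation).** *There are $\varepsilon>0$ and a finite list of labels, both depending only on the environment, for which the following problem is PPAD-complete: given a rational transition matrix and a label from the list for each state, find an $\varepsilon$-equilibrium. All costs in the list are affine in $z$, apart from one jump at $z=1/2$ in the private case.*

*Proof.* At each node, call the payoff from entering or surviving the node's *advantage*. For a fixed list of labels, payoffs per period are bounded, and each period contains at most $2N$ decisions. Changing every action probability by at most $\delta$ therefore changes every advantage by at most $L\delta$, where $L$ does not depend on the number of states.

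*The market.* Take a Pure-Circuit instance. Give each of its nodes a link, and add two auxiliary links for each PURIFY constraint. Assign each link $i$ a threshold $b_i$ and one or two inputs as follows.

- The output of a NOR constraint has that constraint's two inputs and threshold $1/2$.
- For a PURIFY constraint with input $j$ and outputs $l$ and $m$, the auxiliary links $l'$ and $m'$ both have input $j$, with thresholds $1/4$ and $3/4$. Link $l$ has input $l'$, and link $m$ has input $m'$, each with threshold $1/2$.

Let $A_{ij}=1$ if $j$ is an input of $i$, and $A_{ij}=0$ otherwise. With $w^*=3\omega/8$, put
$$P=\frac\tau\Delta A,\qquad w_i=w^*+\tau b_i-\alpha\sum_jP_{ij},$$
and let every $H_i$ be uniform on $[w^*-\tau/32,\,w^*+\tau/32]$. The row sums of $A$ are at most two, so one small $\tau$ makes these parameters admissible for all instances. Only finitely many labels occur.

*Approximate equilibria.* Let $\varepsilon=\delta^2$ for a small rational $\delta$, and take an $\varepsilon$-equilibrium. An action that loses more than $\delta$ has probability below $\delta$. Remove all such actions. This takes polynomial time, because advantages are piecewise affine in $z$. The new strategy uses only actions that lose at most $\delta'=(1+L)\delta$.

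The strict preferences used to derive (2) have margins that depend only on the environment. For small $\delta'$, the corresponding decisions and the bounds of Step 1 are therefore unchanged. Two things can change.

First, several type $k^*$ firms at a handover must still randomize, but their payoff now lies in $[-\delta',\delta']$ instead of being zero. So (4), (5), and (6) hold up to errors of at most $\delta'$.

Second, the actual entry probability $e_j=e(g_j)$ need not equal $H_j(W_j)$. The first equation in (2) still holds with these $e_j$, up to an error of at most $\delta'$.

In the private case only the second change occurs, and (6) is exact. In all cases,
$$W_i-w^*=\tau\big(b_i-(Ae)_i\big)+\frac\tau\Delta\sum_jA_{ij}(\lambda-\mu e_j)W_j+\xi_i,\qquad|\xi_i|\le\delta' .$$
The middle term lies in $[0,\tau/32]$, because $64\omega\le\Delta$. Take $\delta'<\beta\sigma\tau/32$. If $|b_i-(Ae)_i|\ge1/4$, then for every $z$ the difference $W_i-H_i^{-1}(z)$ has the sign of $b_i-(Ae)_i$ and magnitude at least $\tau/8$. By (6), the advantage of entry has that sign and magnitude above $\delta'$. Hence
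$$e_i=1\ \text{ if }(Ae)_i\le b_i-\tfrac14,\qquad e_i=0\ \text{ if }(Ae)_i\ge b_i+\tfrac14.\tag{8}$$

Read $e_i\in(0,1)$ as $\bot$. Then (8) enforces every NOR constraint. For a PURIFY constraint, (8) gives $e_l=e_m=e_j$ when $e_j\in\{0,1\}$. It also gives $e_l=1$ when $e_j\ge1/2$, and $e_m=0$ when $e_j\le1/2$. We have solved the instance, so the problem is PPAD-hard.

*Membership.* Let $\delta$ now denote another small constant. Partition $(0,1)$ into finitely many intervals on which all costs vary by at most $\delta$, and replace the costs by their midpoint values. This changes advantages by $O(\delta)$. Strategies that are constant on these intervals are points $a$ of a cube of polynomial dimension. Their vector of advantages $\Lambda(a)$ is Lipschitz and can be computed by solving a linear system. At a point that $a\mapsto\langle a+\Lambda(a)\rangle$ moves by at most $\delta$ in each coordinate, no deviation gains more than $\delta\max\{1,\|\Lambda(a)\|_\infty\}$. For small $\delta$, such a point is an $\varepsilon$-equilibrium of the original market. ∎

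With $\beta$ fixed, iterating on polynomially many contractions of modulus $\beta$, each evaluated in polynomial time, takes polynomial time. So Fake Backward Induction has no extension of this form to any environment in Assumption 3, unless every PPAD problem can be solved in polynomial time. The theorem concerns finding *any* equilibrium, so no selection rule escapes it.

An analyst who accepts multiplicity might instead bound a policy's effects over all equilibria, as Reguant and Pareschi (2023) do. Such bounds cannot always be both fast and sharp unless P = NP.

**Theorem 4 (Uniqueness and Counterfactual Bounds).** *Consider markets with rational data whose costs are piecewise linear-fractional in $z$. Deciding whether the equilibrium is unique is coNP-hard, and counting equilibria is #P-hard. It is NP-hard to distinguish markets in which a given entry probability is zero in every equilibrium from markets in which it is one in some equilibrium.*

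*Proof.* Take a Boolean formula in conjunctive normal form with variables $1,\dots,m$. For $u=(u_0,\dots,u_m)\in[0,1]^{m+1}$, give the two literals of variable $i$ the values $u_i$ and $1-u_i$. Let $\Sigma_l(u)$ be the sum of the values of clause $l$'s literals, and put
$$f(u)=(1-u_0)+\sum_{i=1}^m\min\{u_i,1-u_i\}+\sum_l\big(1-\Sigma_l(u)\big)^+ .$$
This vanishes exactly when $u_0=1$ and $(u_1,\dots,u_m)$ is a satisfying assignment. Apply (7) with $u^*=0$, then Lemma 3 and Theorem 1.

All operations are piecewise linear with polynomially bounded ranges. So $\tau$ can be inverse polynomial, the market is constructed in polynomial time, and its costs have the stated form. It has one equilibrium with $u_0=0$, and one with $u_0=1$ for each satisfying assignment. The three claims follow from the hardness of unsatisfiability, of counting satisfying assignments, and of satisfiability. ∎

## 6 Conclusion

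ACY's restrictions to two firms, no regress, and public shocks are each indispensable. Relaxing any one lets the exogenous process generate arbitrary equilibrium sets and intractable computational problems, for every strictly monotone profit function and every discount factor.

These are worst-case results about symmetric equilibria. A relay's demand and costs fluctuate in a contrived way, and a particular calibrated model may well have a unique equilibrium that is easy to find. But in these environments, a general guarantee of uniqueness or speed cannot come from the form of price or quantity competition, from impatience, or from an equilibrium refinement that preserves existence and is easy to compute. It must restrict the process for demand and costs. Which empirically useful restrictions suffice, such as birth-and-death demand with time-invariant cost distributions, remains open.

## Appendix: Proofs of the Lemmas

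**Proof of Lemma 1.** A single closing state of size $1/\beta$ is a strict episode with value $q$. In the regress case, $q(2,\emptyset)>q(1,\emptyset)$ and rivals lower $q$, so this episode suffices.

Consider the oligopoly case. For now, allow continuation to be free outside closing states. At the end, replace these zero costs by $\eta'z$ for a small $\eta'>0$. This removes the atoms, preserves every strict preference, and changes values by $O(\eta')$.

Call a strictly positive function of positions *attainable* if it is the value of such a strict episode. The function $q$ is attainable, and three operations preserve attainability.

(a) Positive linear combinations of attainable functions are attainable. Rescale the episodes and mix their starting distributions.

(b) If $B$ is attainable, so is $\Pi B$. Prefix a state with size 0, prohibitive entry, and free continuation, and rescale by $1/\beta$. Survival there is strictly dominant because $B>0$.

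(c) Let $U$ be attainable, and let $\varphi>0$ differ from every $U(1,X)$. Prefix a state with size 0, entry cost $\varphi$, and free continuation. All firms survive, and no entrant is indifferent. Let $J(k,X)$ be $U$ evaluated at the position that a firm in $(k,X)$ holds after the resulting entry. After rescaling, $\Pi J$ is attainable.

For a function $B$ of positions, let $B_n$ be its value when $n$ firms are active and all have type $K$. Type $K$ is absorbing, and every firm eventually reaches it. Hence $\Pi^LB(k,X)\to B_{|X|+1}$ as $L\to\infty$. Given an attainable $B$ and $\delta>0$, choose $L$ so large that the attainable function $U=\delta q+\Pi^LB$ satisfies
$$\big|U(k,X)-B_{|X|+1}-\delta q(k,X)\big|\le\delta^2\quad\text{at every position.}\tag{9}$$
Note that $q_1>q_2>\dots>q_N$.

*First, one mature rival deters two entrants.* Apply (9) with $B=q$. We have $q(1,\{K,1\})>q(1,\{K,K\})$ and $q_3>q_n$ for $n>3$. So for small $\delta$, the value $U(1,\{K,1\})$ exceeds $U(1,\{K,K\})$ and every $U(1,X)$ with $|X|\ge3$. Apply (c) with $\varphi$ just below $U(1,\{K,1\})$.

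Then nobody enters a market with three or more firms, and nobody enters against $\{K,K\}$. One firm enters against $\{K,1\}$. Foreseeing this, a firm also enters against $\{K\}$. A type $K$ monopolist thus ends up with two rivals, while a type $K$ duopolist keeps one. The resulting attainable function $B'$ satisfies
$$B'_1\to q_3\qquad\text{and}\qquad B'_n\to q_n\ \ (n\ge2)\qquad\text{as }\delta\to0 .$$
Fix $\delta$ so small that $B'_2>B'_n$ for every $n\ne2$.

*Second, only a weak monopolist attracts that rival.* Apply (9) with $B=B'$ and a new small $\delta$. Then $U(1,\{1\})>U(1,X)$ for every nonempty $X\ne\{1\}$. For $|X|=1$ this follows from (1), and for $|X|\ge2$ it follows from $B'_2>B'_{|X|+1}$. Apply (c) with $\varphi$ just below $U(1,\{1\})$.

A lone type 1 firm attracts exactly one entrant, and a lone firm of any other type attracts none. The resulting attainable function $B''$ satisfies
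$$B''(k,\emptyset)\to\Pi_{k1}B'_2+(1-\Pi_{k1})B'_1\qquad\text{as }\delta\to0 .$$
Because $\Pi_{11}>0=\Pi_{k1}$ for $k\ge2$, we can fix $\delta$ so that $B''(1,\emptyset)>B''(k,\emptyset)$ for all $k\ge2$.

*Third, reward monopoly regardless of type.* Choose $t$ with $t(q_1-q_2)>\max B''$, and let $B=B''+t\,\Pi^Lq$. As $L\to\infty$,
$$B(1,\emptyset)-B(k,X)\to B''(1,\emptyset)-B''(k,X)+t\big(q_1-q_{|X|+1}\big).$$
This limit is positive when $X=\emptyset$ and $k\ge2$, by the second step. It is positive when $X\neq\emptyset$, by the choice of $t$. A large $L$ completes the proof. Every choice was constrained only by strict inequalities, so all parameters can be rational when the environment is. ∎

**Proof of Lemma 2 in the private case.** Here $q=\pi$. The gate $g_i$ has size 0 and is followed by $h_i$. Its costs are
$$\kappa(g_i,z)=\eta z,\qquad\varphi(g_i,z)=\beta\big[\pi(1,\{1\})+H_i^{-1}(z)\big]-\eta/2 .$$
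The handover $h_i$ has size 1 and entry cost $\eta z$. Its continuation cost is $\eta z$ for $z<1/2$ and prohibitive otherwise. It is followed by a closing state of size $s_i$ with probability $1/2$, by $g_j$ with probability $P_{ij}$, and otherwise by a closing state of size 0.

Let $\tilde X$ be the random set of rivals left when each of $N-1$ rivals survives independently with probability $1/2$. Put $\tilde\pi=\mathbb E\,\pi(1,\tilde X)$, and choose $s_i$ so that
$$\beta s_i\tilde\pi/4-\eta/8=w_i .$$

In any equilibrium, post-survival values at $h_i$ are at least $\beta s_i\underline\pi/2\ge\omega\underline\pi/(2\bar\pi)>\eta$. So each firm survives exactly when its own draw is below $1/2$. The expected post-entry value of a firm in a full market is therefore
$$W_i=w_i+\frac\beta2\sum_jP_{ij}\,\mathbb E\,V(1,\tilde X,g_j)\ge w_i>\eta .\tag{10}$$
Working backward through the queue of entrants shows that every vacancy at $h_i$ is filled. Thus $V(1,X,h_i)=W_i$ for all $X$. The bounds $W_i\le\omega/2+\theta\bar V$ and $\bar V\le\bar\pi+\max_iW_i$ give $W\in I^n$, as in Step 1.

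At gates, (5) holds with $\rho\equiv1$, and everyone survives. As in Step 3, nobody enters against two or more firms, and entry against one firm pays (6). So $e(g_j)=H_j(W_j)$. The first entrant into an empty market has an expected payoff determined by $W_j$, and its atomless entry cost makes its rule unique almost everywhere. An incumbent's value is
$$V(1,X,g_j)=\beta\big[\pi(1,X)+W_j\big]-\frac\eta2-\mathbf 1\{X=\emptyset\}\,e_j\,\beta\big[\pi(1,\emptyset)-\pi(1,\{1\})\big].$$
Since $\Pr[\tilde X=\emptyset]=2^{1-N}$, substitution into (10) gives (2) with $\alpha=\beta^2\tilde\pi/2-\beta\eta/4$.

The vector $W$ determines all rules almost everywhere. Conversely, for any solution $W\in I^n$, these rules are optimal given the displayed values, and those values solve the rules' Bellman equations. ∎

**Proof of Lemma 3.** Write the computation of $F$ and $\Gamma$ as a finite sequence of variables. Each variable is a continuous nondecreasing function, possibly the identity, of an affine combination of $u$ and the earlier variables.

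Each variable is bounded as $u$ ranges over the cube. Change its units by an increasing affine map so that its range lies in $[0,1]$, and truncate its defining function to $[0,1]$. Absorb the change of units into the later affine combinations. Each definition is now a network equation.

Add the equations $u_i=\langle F_i(u)\rangle$ and $y_l=\langle\Gamma_l(u)\rangle$, with $F_i(u)$ and $\Gamma_l(u)$ written as affine functions of the variables. For any $u$ in the cube, the defining equations determine all intermediate variables in order, and these determine $y=\Gamma(u)$. The remaining equations hold exactly when $u=F(u)$. ∎
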